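# The complete phase diagram for maxima of sparsely equicorrelated Gaussian fields on graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider standard Gaussian variables on the edges of the complete graph on $n$ vertices, with correlation $r\in[0,1/2]$ between adjacent edges and $0$ between disjoint edges. Heiny, Jiang, Pham and Qi proved that the maximum obeys the i.i.d. Gumbel law when $1-2r\gg\log\log n/\sqrt{\log n}$. They conjectured that this persists down to the scale $1/\log n$. We show that there are two different thresholds. The i.i.d. law holds if and only if $(1-2r)\sqrt{\log n}\to\infty$, so the conjecture is false as stated. A Gumbel law holds under some normalisation if and only if $(1-2r)\log n\to\infty$, and we find that normalisation. Our approximations have explicit error bounds and cover all parameter values. They extend to fields indexed by $k$-subsets, where the correction to the i.i.d. law is the Gaussian measure of a permutohedron.

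## 1. Introduction

### 1.1 Previous results

Let $(G_{ij})_{1\le i<j\le n}$ be the field described above. Write $M$ for its maximum and $L=\log n$. This correlation structure arises in the study of maximum interpoint distances, where the results of [5, 9] are restricted to $r\le1/3$. The best results known to us are those of Heiny, Jiang, Pham and Qi [4].

* If $(1-2r)\sqrt L/\log L\to\infty$, then $M$ has the same Gumbel limit, with the same normalisation, as the maximum of $\binom n2$ independent standard normals [4, Theorem 2.1].
* If $(1-2r)L$ has a finite limit, then $M$, suitably normalised, converges to a maximum over pairs of points of a Poisson process, perturbed by Gaussian noise [4, Theorems 2.2 and 2.3].

No convergence rates are given, and the range between these regimes is left open. It is conjectured in [4, Remark 3.2] that the first result remains valid up to the scale of the second.

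### 1.2 The model

Fix $k\ge2$. Let $\xi_A$ be independent standard normals indexed by the nonempty finite sets $A\subset\mathbb N$. Let $\sigma_1,\dots,\sigma_k\ge0$ satisfy $\sum_l\binom kl\sigma_l^2=1$. These parameters may depend on $n$ arbitrarily. For $|T|\le k$ put
$$G_T=\sum_{\emptyset\ne A\subseteq T}\sigma_{|A|}\xi_A,\qquad \rho_j=\sum_{l\ge1}\binom jl\sigma_l^2 ,$$
so that $\operatorname{Cov}(G_T,G_{T'})=\rho_{|T\cap T'|}$. The letter $S$ always denotes a set of size $k$. Define
$$M=\max_{S\subseteq[n]}G_S,\qquad N=\binom nk,\qquad \delta_j=j-k\rho_j,\qquad \delta=\delta_1\in[0,1],\qquad \lambda=\delta L .$$
The field of [4] is the case $k=2$, with $\rho_1=r$ and $\delta=1-2r$.

For $z\in\mathbb R^k$ write $z(T)=\sum_{i\in T}z_i$. Let $\gamma$ be the standard Gaussian measure on the hyperplane $H=\{z:z([k])=0\}$. Let $\mathcal T$ be the family of nonempty proper subsets of $[k]$. Define
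$$\Pi=\Big\{z\in H:\ z(T)\le\sqrt{L/2}\;\delta_{|T|}\ \text{ for all }T\in\mathcal T\Big\},\qquad \theta=\gamma(\Pi).$$
Since $j\mapsto\delta_j$ is concave, $\Pi$ is a permutohedron: it is the convex hull of the permutations of $\sqrt{L/2}\,(\delta_j-\delta_{j-1})_{j\le k}$ (Rado's theorem, see [8]). For $k=2$,
$$\theta=2\Phi\big((1-2r)\sqrt{\log n}\big)-1,$$
where $\Phi$ is the standard normal distribution function.

Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $k$ unless a subscript indicates otherwise.

### 1.3 New results

For large $\lambda$, the field has the same maximum as $\theta N$ independent normals.

**Theorem 1.** If $\lambda\ge2$, then
$$\sup_{u\in\mathbb R}\Big|\mathbb P(M\le u)-\Phi(u)^{\theta N}\Big|\le C\,\frac{\log\lambda}{\lambda}.$$
For $k=2$ this rate is sharp: if $C\le\lambda\le\sqrt L$, the left side is at least $c\log\lambda/\lambda$.

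For the other side of the transition, let $\eta_1>\eta_2>\cdots$ be a Poisson process of intensity $e^{-y}dy$, independent of the $\xi_A$. For $\tau=(\tau_2,\dots,\tau_k)\in[0,\infty)^{k-1}$ put
$$R_T=\sum_{A\subseteq T,\ |A|\ge2}\Big(\tau_{|A|}\xi_A-\tfrac12\tau_{|A|}^2\Big),\qquad \mathcal M_\tau=\sup_{S\subset\mathbb N}\Big(\sum_{i\in S}\eta_i+R_S\Big).$$
Define $b>0$ by $ne^{-b^2/2}=\sqrt{2\pi}\,b$, and put $\beta=\sqrt k\,b$.

**Theorem 2.** With $\tau_l=\beta\sigma_l$,
$$d_{TV}\big(\beta(M-\beta),\ \mathcal M_\tau\big)\le C\,\frac{1+\lambda^2}{L}.$$

The two theorems overlap when $1\ll\lambda\ll\sqrt L$. For every choice of parameters, one of them has error $O(L^{-1/3}(\log L)^{2/3})$.

Let $\Lambda$ be a standard Gumbel variable, and put
$$a_n=\sqrt{2kL},\qquad u_n(\theta)=a_n-\frac{\log\big(k!\sqrt{2\pi}\,a_n/\theta\big)}{a_n}.$$
Thus $u_n(1)$ is the usual centring for $N$ independent normals.

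**Corollary 3.** Consider any sequence of parameters as $n\to\infty$.

1. Some affine normalisation of $M$ converges in law to $\Lambda$ if and only if $\delta\log n\to\infty$. In that case $a_n(M-u_n(\theta))\Rightarrow\Lambda$.
2. The i.i.d. law $a_n(M-u_n(1))\Rightarrow\Lambda$ holds if and only if $\delta\sqrt{\log n}\to\infty$.
3. If $a_n\sigma_l\to\tau_l<\infty$ for $2\le l\le k$, then $\beta(M-\beta)\Rightarrow\mathcal M_\tau$, and this law is not of Gumbel type.

Every parameter sequence has a subsequence covered by part 1 or part 3, so the list of limit laws is complete. For $k=2$, with $\delta=1-2r$ and $\widehat M=2\sqrt L\,(M-2\sqrt L)$, it reads as follows.

| Regime | Limit law |
|---|---|
| $\delta\sqrt L\to\infty$ | $\widehat M+\log(4\sqrt{2\pi L})\Rightarrow\Lambda$ |
| $\delta\sqrt L\to s\in(0,\infty)$ | $\widehat M+\log(4\sqrt{2\pi L})\Rightarrow\Lambda+\log(2\Phi(s)-1)$ |
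| $\delta\sqrt L\to0$ and $\delta L\to\infty$ | $\widehat M+\log(4\pi/\delta)\Rightarrow\Lambda$ |
| $\delta L\to s\in[0,\infty)$ | $\widehat M+\log(4\pi L)\Rightarrow\sup_{i<j}(\eta_i+\eta_j+2\sqrt s\,\xi_{ij})-2s$ |

The first row removes the $\log\log n$ factor from [4, Theorem 2.1]. The middle rows disprove the conjecture of [4] as stated and give its correct form. The last row recovers [4, Theorems 2.2 and 2.3]. (The shift printed there as $-\lambda$ should be $-\sqrt2\lambda$; a factor $\sqrt2$ is lost in the last display of the proof.)

The next theorem gives the full extremal process and explains the role of $\Pi$. Let $\{i_1<\dots<i_k\}$ be the set at which $M$ is attained. Let $Y^*$ be the orthogonal projection of $(\xi_{i_1},\dots,\xi_{i_k})$ onto $H$.

**Theorem 4.** If $\lambda\to\infty$, the points $a_n(G_S-u_n(\theta))$, $S\subseteq[n]$, converge in law to a Poisson process of intensity $e^{-x}dx$. Moreover, for $\lambda\ge2$,
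$$d_{TV}\big(Y^*,\ \gamma(\,\cdot\mid\Pi)\big)\le C\lambda^{-1/2}.$$

**Example: heaviest clique.** Sum the field of [4] over the edges of each $k$-clique, and standardise. This gives our model with $\sigma_l=0$ for $l\ge3$ and
$$\delta=\frac{1-2r}{1+2(k-2)r},\qquad \delta_j=\delta\,\frac{j(k-j)}{k-1}.$$
Here $\Pi$ is a dilate of the regular permutohedron, which has Euclidean volume $k^{k-3/2}$ (see [8]). Hence $\theta\sim k^{k-3/2}\big(\delta\sqrt{L/\pi}/(k-1)\big)^{k-1}$ when $\delta\sqrt L\to0$.

**Example: interpoint distances.** Take $n$ independent points in dimension $d\asymp n$, with i.i.d. standardised coordinates of fourth moment $\mu_4=\mu_4(n)=O(\log n)$. Assume that a moment of fixed order greater than $12$ is bounded by a fixed polynomial in $\mu_4$. Let $D$ be the diameter of the sample. The proof of [4, Proposition 3.2] shows that $(D^2-2d)/\sqrt{2d(1+\mu_4)}$ is within $o(1)$ of $M$ in Kolmogorov distance, for $k=2$ and $\delta=2/(1+\mu_4)$. The first three rows of the table therefore settle the case $\mu_4=o(\log n)$, which that proposition leaves open.

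### 1.4 Method and credit

As in [4], we apply the Chen–Stein method to truncated exceedances. The idea that a barrier on partial sums reduces the Poisson intensity comes from the generalised random energy model; see Bovier and Kurkova [3] and Kistler [7]. Bolthausen and Kistler [2] treat a nonhierarchical version, in which the reduction factor is the Gaussian probability of a cone. Their variances are fixed and satisfy an irreducibility condition. Our transition takes place as the variances approach the reducible point $\delta=0$, so those results do not cover it.

We impose a barrier on every proper subset of $S$ and use it at two heights. The upper barrier is almost never crossed. The lower barrier makes the second moment small. A geometric estimate shows that the two barriers give almost the same first moment. Theorem 2 is proved separately, by a thinning coupling.

## 2. A change of measure

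By adjusting constants, we may assume throughout that $n$ is large. In Sections 2–4 we may also assume that $\lambda$ is large, except that (1)–(3) hold for all $\lambda$.

Since $\sum_l\binom kl\sigma_l^2=1$,
$$\delta_j=\sum_{l\ge2}\binom kl\sigma_l^2\left(j-k\frac{\binom jl}{\binom kl}\right),\qquad \delta=\sum_{l\ge2}\binom kl\sigma_l^2 .$$
For $l\ge2$ we have $0\le\binom jl/\binom kl\le\frac{j(j-1)}{k(k-1)}$. The bracket therefore lies between $j(k-j)/(k-1)$ and $j$, which gives
$$\delta\le\delta_j\le j\delta\qquad(1\le j\le k-1).\tag{1}$$
In particular $\rho_j\le j/k$, so the $G_S$ are almost surely distinct. By symmetry, the maximising set is uniformly distributed.

We have $b^2=2L+O(\log L)$ and $L\le b^2\le2L$. Put
$$\omega=\beta\sigma_1=b\sqrt{1-\delta},\qquad m_j=\tfrac12b^2\delta_j,\qquad w=\beta^2\delta\le2k\lambda .$$
By (1), $\lambda/2\le m_j\le k\lambda$ for $1\le j<k$. Taking $\tau_l=\beta\sigma_l$, define
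$$V_T=\beta G_T-\tfrac12\beta^2\rho_{|T|}-\tfrac12|T|b^2=\sum_{i\in T}V_i+R_T .\tag{2}$$
Then $V_S=\beta(G_S-\beta)$ and $R_S\sim\mathcal N(-w/2,w)$.

The $V_i$ are i.i.d. $\mathcal N(-\omega^2-m_1,\omega^2)$ and independent of the $R_T$. If $\delta\le1/2$, then $n$ times their density is
$$g(y)=\frac b\omega\,e^{-y}\exp\Big(-\frac{(y+m_1)^2}{2\omega^2}\Big)\le\sqrt2\,e^{-y}.\tag{3}$$
Here we used $m_1+\omega^2/2=b^2/2$ and the definition of $b$.

**Lemma 5.** Let $T,T'$ be intersecting sets of size at most $k$, possibly equal, and let $p=|T\cup T'|$. For every real $x$,
$$n^p\,\mathbb P\Big(V_T\ge0,\ V_{T'}\ge0,\ \max_{i\in T\cup T'}V_i\le\lambda,\ V_T+V_{T'}-V_{T\cap T'}\ge x\Big)\le C\lambda^pe^{-x}.$$

*Proof.* Call the event $E$. Let $\mathbb Q$ be the measure obtained by shifting the mean of $\xi_A$ to $\beta\sigma_{|A|}$ whenever $A\subseteq T$ or $A\subseteq T'$. Then
$$\frac{d\mathbb Q}{d\mathbb P}=\exp\big(V_T+V_{T'}-V_{T\cap T'}+pb^2/2\big),$$
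so $n^p\,\mathbb P(E)\le(\sqrt{2\pi}\,b)^pe^{-x}\,\mathbb Q(E)$. If $\delta>1/2$, then $b\le2\sqrt\lambda$ and we are done.

Suppose $\delta\le1/2$, and condition on $R_T$ and $R_{T'}$. Under $\mathbb Q$ the $V_i$ remain independent, with densities at most $1/b$. On $E$, equation (2) confines each $V_i$, $i\in T\cup T'$, to the interval
$$\big[-(k-1)\lambda-|R_T|-|R_{T'}|,\ \lambda\big].$$
Under $\mathbb Q$, the variables $R_T,R_{T'}$ are Gaussian with means and variances in $[0,w]$. Hence
$$\mathbb Q(E)\le b^{-p}\,\mathbb E_{\mathbb Q}\big(k\lambda+|R_T|+|R_{T'}|\big)^p\le C(\lambda/b)^p.\qquad\square$$

From now on put
$$h=2k\log\lambda,\qquad \varepsilon=\frac{\log\lambda}\lambda,\qquad \mathcal E=\{V_T\le h\text{ for all }T\subseteq[n]\text{ with }1\le|T|\le k\}.$$
We claim that
$$\mathbb P(\mathcal E^c)\le C/\lambda.\tag{4}$$
First, $n\mathbb P(V_1>h)\le C\lambda e^{-h}$. For $\delta\le1/2$ this follows from (3). For $\delta>1/2$ it follows from Markov's inequality and $n\mathbb Ee^{V_1}=\sqrt{2\pi}\,b$. On the event that all $V_i\le h\le\lambda$, apply a union bound and Lemma 5 with $T=T'$ and $x=h$. The total is at most $C\lambda^ke^{-h}$, which proves (4).

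## 3. The barrier probability

For $y\in\mathbb R^{\mathcal T}$ let $\mathcal P(y)=\{z\in H:z(T)\le y_T\text{ for all }T\in\mathcal T\}$.

**Lemma 6.** Let $q>0$, $F(y)=\gamma(q\mathcal P(y))$ and $\kappa=\min(1,q)^{k-1}$. For $y\in[1,k]^{\mathcal T}$ we have $F(y)\asymp\kappa$ and $|\nabla F(y)|\le C\kappa$. For such $y$ and every $v\in\mathbb R^{\mathcal T}$,
$$|F(y+v)-F(y)-\nabla F(y)\cdot v|\le C\kappa\big(|v|^2+|v|^{k+1}\big).\tag{5}$$
If $k=2$ and $q\le1$, then also $\partial_TF(y)\asymp\kappa$.

*Proof.* For any $y$, the set $\mathcal P(y)$ lies in the centred ball of radius $C|y|$. Hence $F(y)\le C\kappa(1+|y|)^{k-1}$. If all $y_T\ge1$, then $\mathcal P(y)$ contains a centred ball of radius $c$, so $F(y)\ge c\kappa$.

Write $F(y)=\int_{\mathcal P(y)}\phi$, where $\phi(z)=(q/\sqrt{2\pi})^{k-1}e^{-q^2|z|^2/2}$. On any fixed annulus $c\le|z|\le C$,
$$\phi+|\nabla\phi|\le Cq^{k-1}(1+q^2)e^{-c^2q^2/2}\le C\kappa .\tag{6}$$

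Now let $y$ range over the box $\mathcal B=[1/2,k+1]^{\mathcal T}$, and fix $T\in\mathcal T$. Let $H_T=\{x\in H:x(T)=0\}$. Choose $z_0\in H$ orthogonal to $H_T$ with $z_0(T)=1$. By Fubini's theorem, $F$ is an antiderivative in $y_T$ of
$$|z_0|\int_{\Sigma(y)}\phi(y_Tz_0+x)\,dx,\tag{7}$$
where
$$\Sigma(y)=\big\{x\in H_T:\ x(T')\le y_{T'}-y_Tz_0(T')\ \text{ for }T'\in\mathcal T\setminus\{T,T^c\}\big\}.$$
The constraint for $T^c$ is omitted because it reads $-y_T\le y_{T^c}$, which always holds on $\mathcal B$.

The sets $\Sigma(y)$ are uniformly bounded, since $y_Tz_0+\Sigma(y)\subseteq\mathcal P(y)$. For $T'\in\mathcal T\setminus\{T,T^c\}$, the functional $x\mapsto x(T')$ is nonzero on $H_T$, because $\mathbf 1_{T'}$ is not in the span of $\mathbf 1_T$ and $\mathbf 1_{T^c}$. Thus $\Sigma(y)\triangle\Sigma(y')$ is covered by boundedly many slabs of width $O(|y-y'|)$, and its volume is $O(|y-y'|)$. Also $|y_Tz_0+x|\ge|z_0|/2$, so (6) applies to the integrand.

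It follows that (7) is bounded by $C\kappa$ and is $C\kappa$-Lipschitz on $\mathcal B$. In particular it equals $\partial_TF$. Taylor's theorem gives (5) for $|v|\le1/2$. For $|v|>1/2$, use the growth bound on $F$ from the first paragraph.

When $k=2$, we have $H_T=\{0\}$, and (7) means $|z_0|\phi(y_Tz_0)$. This is of order $q$ for $q\le1$. $\square$

From now on take $q=\delta\sqrt{L/2}$ and $y_T=\delta_{|T|}/\delta$. By (1), $y\in[1,k]^{\mathcal T}$. Since $\Pi=q\mathcal P(y)$,
$$\theta=F(y)\asymp\kappa\asymp\min(1,\lambda/b)^{k-1}.\tag{8}$$

Let $Y\sim\gamma$ be the projection of $(\xi_1,\dots,\xi_k)$ onto $H$. Put
$$B_a=\{V_T\le a\text{ for all }T\in\mathcal T\},\qquad \mathbb P_s=\mathbb P(\,\cdot\mid V_{[k]}=s).$$

**Lemma 7.** Uniformly for $|a|,|s|\le h$:

1. $\mathbb P_s(B_a)=\theta(1+O(\varepsilon))$.
2. $\mathbb P_s(B_a,\ Y\notin\Pi)\le C\theta\lambda^{-1/2}$.
3. If $k=2$ and $\lambda\le\sqrt L$, then $\mathbb P_s(B_a)=\theta\big(1+\alpha(a-\rho_1s)/\lambda+O(1/\lambda)\big)$, where $\alpha\asymp1$ does not depend on $a$ or $s$.

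*Proof.* Let $U_T=G_T-\sigma_1\sum_{i\in T}\xi_i$, which has variance at most $\delta$. For $T\in\mathcal T$ and $j=|T|$ put
$$\zeta_T=\beta\Big(U_T-\frac jkU_{[k]}+\frac{\delta_j}kG_{[k]}\Big).$$
This is a centred Gaussian variable of variance at most $C\lambda$. Direct substitution gives $\beta(G_T-\rho_jG_{[k]})=\omega Y(T)+\zeta_T$, and hence
$$V_T=-m_j+\rho_jV_{[k]}+\omega Y(T)+\zeta_T .\tag{9}$$
The vector $Y$ is independent of $\big(\sum_{i\le k}\xi_i,(U_T)_{T\subseteq[k]}\big)$, hence of $(\zeta,G_{[k]})$. Also $G_T-\rho_jG_{[k]}$ is uncorrelated with $G_{[k]}$. Therefore $Y$, $\zeta$ and $V_{[k]}$ are mutually independent.

*Case A: $\lambda^2\ge64kL\log\lambda$.* We have $m_j+a-\rho_js\ge\lambda/4$, while $\omega Y(T)+\zeta_T$ has variance at most $\beta^2\le2kL$. By (9),
$$\mathbb P_s(B_a^c)\le2^ke^{-\lambda^2/(64kL)}\le2^k/\lambda .$$
Similarly $1-\theta\le2^ke^{-\lambda^2/(4kL)}\le2^k/\lambda$. Parts 1 and 2 follow. The hypothesis of part 3 excludes this case.

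*Case B: $\lambda^2<64kL\log\lambda$.* Equivalently, $\delta<64k\varepsilon$. Put $\chi=\delta+(\log L)/L$. Since $\lambda\le L$, we have $\chi=O(\varepsilon)$. Moreover
$$q\omega=\lambda(1+O(\chi)),\qquad m_j=\lambda y_T(1+O(\chi)).$$
By (9), under $\mathbb P_s$ the event $B_a$ equals $\{Y\in q\mathcal P(y+v)\}$, where
$$v_T=\frac{m_j+a-\rho_js-\zeta_T}{q\omega}-y_T .$$
The Gaussian vector $v$ is independent of $Y$, so $\mathbb P_s(B_a)=\mathbb EF(y+v)$. It satisfies
$$\mathbb Ev_T=\frac{a-\rho_js}\lambda+O(\chi)=O(\varepsilon),\qquad \mathbb E|v|^p\le C\lambda^{-p/2}\quad(1\le p\le k+1).$$
Taking expectations in (5) and using (8), we obtain
$$\mathbb P_s(B_a)=\theta+\nabla F(y)\cdot\mathbb Ev+O(\theta/\lambda).$$
This proves part 1. In the setting of part 3 we have $q\le1$ and $\chi=O(1/\lambda)$, so part 3 holds with $\alpha=\sum_T\partial_TF(y)/\theta$.

For part 2, let $v^+$ be the coordinatewise positive part of $v$. The set $\mathcal P(y+v^+)$ contains both $\mathcal P(y)$ and $\mathcal P(y+v)$. The probability in question is therefore at most $\mathbb EF(y+v^+)-F(y)$. By (5), this is $O(\theta\lambda^{-1/2})$. $\square$

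## 4. Proofs of Theorems 1 and 4

We use the following case of [1, Theorem 1]. Let $I_S$, $S\subseteq[n]$, be indicators such that $I_S$ is independent of $(I_{S'}:S'\cap S=\emptyset)$. Then $W=\sum_SI_S$ satisfies
$$d_{TV}\big(W,\operatorname{Poi}(\mathbb EW)\big)\le b_1+b_2,\tag{10}$$
where
$$b_1=\sum_{S\cap S'\ne\emptyset}\mathbb EI_S\,\mathbb EI_{S'},\qquad b_2=\sum_{S\cap S'\ne\emptyset,\ S\ne S'}\mathbb E[I_SI_{S'}].$$
A given $S$ meets at most $k^2N/n$ sets $S'$. Note also that $n\ge e^\lambda$.

### Step 1. The relevant levels

Let $f$ be $\theta N$ times the density of $V_S\sim\mathcal N(-\beta^2,\beta^2)$. By (8) and the definition of $b$,
$$f(s)=Ke^{-s-s^2/(2\beta^2)},\qquad K=\frac{\theta Ne^{-\beta^2/2}}{\sqrt{2\pi}\,\beta}\asymp\min(b,\lambda)^{k-1}.$$
Since $b^2\ge\lambda$, we have $c\sqrt\lambda\le K\le C\lambda^{k-1}$. Put
$$\mu(t)=\int_t^\infty f=\theta N\big(1-\Phi(\beta+t/\beta)\big).$$
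Because $h=O(\beta)$, we have $\mu(t)\asymp Ke^{-t}$ on $[0,h]$. In particular $\mu(0)\ge c\sqrt\lambda$ and $\mu(h)\le C\lambda^{-3}$. So there is an interval $J=[t_-,t_+]\subset(0,h)$ with
$$\mu(t_-)=\log\lambda,\qquad\mu(t_+)=1/\lambda .$$

### Step 2. Poisson approximation

Let $D\subseteq(t_-,\infty)$ be a Borel set. Put $\nu=\int_Df\le\log\lambda$ and $W=\#\{S:V_S\in D\}$. For $|a|\le h$ define
$$I_S^a=\mathbf 1\{V_S\in D,\ V_S\le h,\ V_T\le a\text{ for all }\emptyset\ne T\subsetneq S\},\qquad W^a=\sum_SI^a_S .$$
Then $W^{-h}\le W^h\le W$, and $W=W^h$ on $\mathcal E$. By Lemma 7(1),
$$\mathbb EW^a=\nu(1+O(\varepsilon))+O(\lambda^{-3}).\tag{11}$$
For these indicators, $b_1\le k^2(\mathbb EW^a)^2/n\le C/\lambda$.

Take $a=-h$. Suppose that $|S\cap S'|=j\in[1,k-1]$ and $I_S^{-h}I_{S'}^{-h}=1$. Then the event of Lemma 5 occurs for $(S,S')$ with $x=h$. There are at most $n^{2k-j}$ such pairs, so
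$$b_2\le C\sum_{j=1}^{k-1}\lambda^{2k-j}e^{-h}\le C/\lambda .$$
Thus (10) gives
$$d_{TV}\big(W^{-h},\operatorname{Poi}(\mathbb EW^{-h})\big)\le C/\lambda .\tag{12}$$
We also have $\mathbb P(W\ne W^{-h})\le\mathbb P(\mathcal E^c)+\mathbb E(W^h-W^{-h})$. Combining this with (4), (11) and (12),
$$d_{TV}\big(W,\operatorname{Poi}(\nu)\big)\le C\varepsilon(1+\nu).\tag{13}$$

### Step 3. The upper bound in Theorem 1

Take $D=(t,\infty)$ with $t\in J$, and write $\mu=\mu(t)$. Since $\mu\ge1/\lambda$, (11) gives $\mathbb EW^{\pm h}=\mu(1+O(\varepsilon))$. By (12),
$$\mathbb P(W^{-h}=0)=e^{-\mu}+O\big(\varepsilon\mu e^{-\mu/2}+1/\lambda\big)=e^{-\mu}+O(\varepsilon).$$

Let $W_S=\sum_{S'\cap S=\emptyset}I_{S'}^{-h}$. It is independent of $(I_S^h,I_S^{-h})$. Since $\mu\le\log\lambda$,
$$\mathbb P(W_S=0)\le\mathbb P(W^{-h}=0)+\frac{k^2}n\mathbb EW^{-h}\le e^{-\mu/2}+\frac C\lambda\le Ce^{-\mu/2}.$$
Therefore
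$$\mathbb P(W^{-h}=0,\ W^h>0)\le\sum_S\mathbb E(I_S^h-I_S^{-h})\,\mathbb P(W_S=0)\le C\varepsilon\mu e^{-\mu/2}\le C\varepsilon .$$
Write $V^*=\max_SV_S=\beta(M-\beta)$. Together with (4), these estimates give
$$\mathbb P(V^*\le t)=e^{-\mu(t)}+O(\varepsilon)\tag{14}$$
for $t\in J$. Since $1-\Phi(\beta)\le1/n$, we also have on $J$
$$\Phi(\beta+t/\beta)^{\theta N}=e^{-\mu(t)(1+O(1/n))}=e^{-\mu(t)}+O(1/n).\tag{15}$$

The three functions compared in (14) and (15) are nondecreasing in $t$ and take values in $[0,1]$. They are $O(\varepsilon)$ at $t_-$ and $1-O(\varepsilon)$ at $t_+$. Hence they agree to within $O(\varepsilon)$ on all of $\mathbb R$. This proves the upper bound.

### Step 4. Sharpness

Let $k=2$ and $\lambda\le\sqrt L$. Then $K\asymp\lambda$ and $\delta\le1/2$. Choose $t$ with $\mu(t)=1$, so that $t=\log\lambda+O(1)$. Take $D=(t,\infty)$ and $a=t$.

For $s\ge t$ we have $t-\rho_1s\ge t/2-(s-t)/2$. Also $\int_t^\infty(s-t)f(s)\,ds=O(1)$. Lemma 7(3) therefore gives
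$$\mathbb EW^t\ge1+\frac{\alpha t}{2\lambda}-\frac C\lambda\ge1+c\varepsilon .$$

By (3) and $\mathbb Ee^{R_{12}}=1$, we have $n\mathbb P(V_2+R_{12}>x)\le\sqrt2e^{-x}$ for all $x$. The variables $V_1$, $V_2+R_{12}$ and $V_3+R_{13}$ are independent. So, for the indicators $I_S^t$,
$$b_2\le\int_{-\infty}^t\sqrt2e^{-x}\big(\sqrt2e^{x-t}\big)^2dx=2\sqrt2\,e^{-t}\le C/\lambda .$$
By (10),
$$\mathbb P(V^*\le t)\le\mathbb P(W^t=0)\le e^{-1}-c\varepsilon+C/\lambda .$$
Comparison with (15) completes the proof of Theorem 1. $\square$

### Step 5. Proof of Theorem 4

Suppose $\lambda\to\infty$. By (8), $|\log\theta|=O(\log L)$. Mills' ratio then gives, for each fixed $x$,
$$\theta N\big(1-\Phi(u_n(\theta)+x/a_n)\big)\to e^{-x}.\tag{16}$$
Let $U$ be a finite union of bounded intervals. By (13) and (16), the number of points $a_n(G_S-u_n(\theta))$ in $U$ converges in law to $\operatorname{Poi}(\int_Ue^{-x}dx)$. For a simple limit process, convergence in law of the count in each such $U$ implies convergence of the point processes (Kallenberg's criterion [6, Chapter 4]). This proves the first assertion.

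For the second, let $V'$ be the maximum of $V_S$ over $S\subseteq[n]\setminus[k]$. It is independent of $(\xi_A)_{A\subseteq[k]}$. The maximising set meets $[k]$ with probability at most $k^2/n$. So (14) gives $\mathbb P(V'\le s)\le e^{-\mu(s)}+C\varepsilon$, and it also gives $\mathbb P(V^*\notin J)\le C\varepsilon$.

For a Borel set $E\subseteq H$, symmetry, (4) and Lemma 7(2) yield
$$\begin{aligned}
\mathbb P(Y^*\in E)&\le C\varepsilon+\int_J\frac{f(s)}\theta\,\mathbb P_s(Y\in E,\ B_h)\,\mathbb P(V'\le s)\,ds\\
&\le C\varepsilon+\big(\gamma(E\mid\Pi)+C\lambda^{-1/2}\big)\int_Jf(s)\big(e^{-\mu(s)}+C\varepsilon\big)\,ds .
\end{aligned}$$
Since $f=-\mu'$, the last integral is at most $1+C\varepsilon\log\lambda$. Hence $\mathbb P(Y^*\in E)\le\gamma(E\mid\Pi)+C\lambda^{-1/2}$ for every $E$. This is the required total variation bound. $\square$

## 5. Proof of Theorem 2

**Lemma 8.** Let $\tau\in[0,\infty)^{k-1}$ and $w=\sum_{l\ge2}\binom kl\tau_l^2$.

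1. Almost surely, the supremum defining $\mathcal M_\tau$ is attained at a unique set $S^*$. The variable $\Delta=\max_{i\in S^*}|\eta_i|$ satisfies $\mathbb P(\Delta>d)\le Ce^{w-d/(4k)}$ for $d\ge0$. In particular $\mathbb E\Delta^2\le C(1+w)^2$.
2. For $x\ge1$, we have $c_\tau x^{k-1}e^{-x}\le\mathbb P(\mathcal M_\tau>x)\le C_\tau x^ke^{-x}$.
3. The map $\tau\mapsto\mathcal M_\tau$ is continuous in probability.

*Proof.* Since $R_S\sim\mathcal N(-w/2,w)$, Markov's inequality gives $\mathbb P(R_S>z)\le e^{w-(1+p)z}$ for $0<p\le1$ and all $z$.

Fix $a'\le a$, and count the sets $S$ with
$$\sum_{i\in S}\eta_i+R_S>x,\qquad\max_{i\in S}\eta_i\le a,\qquad\min_{i\in S}\eta_i\le a'.$$
The $k$-th factorial moment measure of a Poisson process is the $k$-fold product of its intensity. So the expected count is at most
$$\int_{y_1\le a',\ y_2,\dots,y_k\le a}e^{-\sum y_i}\,e^{w-(1+p)(x-\sum y_i)}\,dy=p^{-k}e^{w-(1+p)x+p(k-1)a+pa'}.\tag{17}$$

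*Part 1.* Take $a'=a$ in (17). Since $\eta_1<\infty$, almost surely only finitely many sets have value above any given level. The values are almost surely distinct, because $(\eta_1,\dots,\eta_m)$ has a density for each $m$. So $S^*$ exists and is unique.

The variable $e^{-\eta_k}$ has the Gamma law with shape $k$, and $\mathcal M_\tau\ge k\eta_k+R_{[k]}$. Hence $\mathbb Ee^{-\mathcal M_\tau}\le Ce^w$. Apply (17) with $p=1$, $a=d/(4k)$, $a'=-d$ and $x=-d/4$. This gives
$$\mathbb P(\Delta>d)\le\mathbb P\Big(\eta_1>\frac d{4k}\Big)+\mathbb P\Big(\mathcal M_\tau\le-\frac d4\Big)+e^{w-d/4}\le Ce^{w-d/(4k)}.$$

*Part 2.* For the upper bound, combine $\mathbb P(\eta_1>x)\le e^{-x}$ with (17) for $a=a'=x$ and $p=1/x$.

For the lower bound, the density of $(\eta_1,\dots,\eta_k)$ is $\exp(-\sum y_i-e^{-y_k})$ on $\{y_1>\dots>y_k\}$. The region where $y_k>0$ and $x<\sum y_i<x+1$ has volume at least $cx^{k-1}$, and the density there is at least $e^{-x-2}$. Multiplying by $\mathbb P(R_{[k]}\ge0)>0$ gives the claim.

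*Part 3.* The maximum restricted to the finitely many points $\eta_i\ge-d$ is continuous in $\tau$. By part 1, it equals $\mathcal M_\tau$ with probability tending to $1$ as $d\to\infty$, uniformly for bounded $\tau$. $\square$

*Proof of Theorem 2.* We may assume $\delta\le1/2$, since otherwise the bound is trivial. Put $s=\log(b/\omega)=-\frac12\log(1-\delta)\in[0,\delta]$.

The shifted points $\eta_i+s$ form a Poisson process of intensity $(b/\omega)e^{-y}$. The maximum built from these points and the $R_S$ is $\mathcal M_\tau+ks$. We thin the shifted process in two ways. In both, the variables $\xi_A$, $|A|\ge2$, attached to retained points remain i.i.d. and independent of the retained configuration. The maximum is unchanged unless a point of $S^*$ is deleted.

First, retain each point independently with probability $e^{-s}$. The retained process has intensity $e^{-y}$, so its maximum has the law of $\mathcal M_\tau$. Hence
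$$d_{TV}(\mathcal M_\tau+ks,\ \mathcal M_\tau)\le ks\le k\lambda/L .$$

Second, retain a point at $y$ independently with probability $\exp(-(y+m_1)^2/(2\omega^2))$. By (3), the retained process has intensity $g$. It is therefore distributed as $\{V_1,\dots,V_{n'}\}$, where $n'\sim\operatorname{Poi}(n)$ is independent of the $\xi_A$. By (2), its maximum has the law of $\max_{S\subseteq[n']}V_S$, with $\max\emptyset=-\infty$. Lemma 8(1) and the bounds $w\le2k\lambda$, $m_1\le\lambda$, $2\omega^2\ge L$ give
$$d_{TV}\Big(\mathcal M_\tau+ks,\ \max_{S\subseteq[n']}V_S\Big)\le\frac{k\,\mathbb E(\Delta+s+m_1)^2}{2\omega^2}\le C\,\frac{1+\lambda^2}L .$$

Finally, condition on $n'$. The maximising subset of $[\max(n,n')]$ is uniformly distributed. It fails to lie in $[\min(n,n')]$ with probability at most $k|n-n'|/n$. Thus
$$\mathbb P\Big(\max_{S\subseteq[n']}V_S\ne\beta(M-\beta)\Big)\le\frac{k\,\mathbb E|n-n'|}{n}\le\frac k{\sqrt n}.$$
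Adding the three bounds proves the theorem. $\square$

## 6. Proof of Corollary 3

*Part 3.* Since $\beta/a_n\to1$, we have $\beta\sigma_l\to\tau_l$, and $\lambda$ is bounded. Convergence follows from Theorem 2 and Lemma 8(3). A law of Gumbel type has upper tail asymptotic to $Ae^{-px}$ for some $A,p>0$. Lemma 8(2) forces $p=1$, and its lower bound then gives a contradiction because $k\ge2$.

*Part 1.* If $\lambda\to\infty$, Theorem 1 and (16) give $a_n(M-u_n(\theta))\Rightarrow\Lambda$. Otherwise $\lambda$ is bounded along a subsequence. Since $a_n^2\sigma_l^2\le2k\lambda$ for $l\ge2$, part 3 applies along a further subsequence. The limit there is nondegenerate and not of Gumbel type. By the convergence of types theorem, no affine normalisation of $M$ converges to $\Lambda$.

*Part 2.* Each of the two conditions implies $\lambda\to\infty$, the first one by part 1. So assume $\lambda\to\infty$. We have
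$$a_n(M-u_n(1))=a_n(M-u_n(\theta))+\log\theta ,$$
so the i.i.d. law holds if and only if $\theta\to1$. By (1), $\Pi$ lies between centred balls of radii $c\,\delta\sqrt L$ and $C\delta\sqrt L$. Hence $\theta\to1$ if and only if $\delta\sqrt L\to\infty$. $\square$
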